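\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[a4paper,hmargin=2.8cm,vmargin=3.2cm]{geometry}
\usepackage[colorlinks=true,allcolors=black]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\DeclareMathOperator{\R}{Re}
\DeclareMathOperator{\I}{Im}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cj}{\overline}
\newcommand{\vfi}{\varphi}
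\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Ordo}{\mathrm{O}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[Expansions of Bergman polynomials]{Asymptotic expansions of Bergman polynomials for domains with corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p_n$ be the Bergman polynomials of a domain bounded by a piecewise analytic Jordan curve without cusps. For reflection-invariant corners, Mi\~na-D\'iaz and Wennman proved that Carleman's formula for $p_n$ holds on a maximal open set, with relative error $\Ordo(n^{-1}\log n)$. We replace this error by a complete asymptotic expansion. Its first coefficient is explicit and shows that the exact order of the error is $1/n$. We then drop the hypothesis of reflection invariance. We prove the same two-term formula up to the boundary, and find the leading behavior of $p_n$ across the boundary arcs, inside the domain, and at the corners. It follows that, when the interior conformal map is singular on the boundary, the full sequence of zero counting measures tends to the equilibrium measure. It also follows that the free energy of the associated Coulomb gas has a constant term, as conjectured by Johansson and Viklund.
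\end{abstract}

\maketitle

\section{Introduction}

\subsection{Carleman's formula for domains with corners}
Let $L$ be a Jordan curve with interior $D$ and exterior $\Omega\subset\cj\C$. The Bergman space $A^2(D)$ of square integrable analytic functions carries the inner product
\[
\br{f,g}=\int_D f\,\cj g\dd A,\qquad \mathrm{d}A=\pi^{-1}\mathrm{d}x\,\mathrm{d}y .
\]
Its orthonormal polynomials $p_n(z)=\lambda_nz^n+\cdots$, $\lambda_n>0$, are the Bergman polynomials of $D$. Two conformal maps govern their behavior. The first is the map $\phi$ of $\Omega$ onto $\{|w|>1\}$ with $\phi(\infty)=\infty$ and $\gamma:=\phi'(\infty)>0$; its inverse is $\psi$. The second is a fixed map $\vfi$ of $D$ onto the unit disk. On the unit circle $\T$ we put $h=\vfi\circ\psi$. Throughout the paper,
\[
N:=n+1 .
\]

\begin{definition}
We write $D\in\cP$ if $L$ is analytic outside a finite nonempty set of corners $C(L)=\{z_1,\dots,z_q\}$, and near each $z_j$ consists of two regular arcs, analytic up to and including $z_j$, that meet at an interior angle $\pi\alpha_j$ with $0<\alpha_j<2$. As in \cite{MW}, we write $D\in\cA_1$, and speak of \emph{reflection-invariant corners}, if $\vfi$ is analytic in a neighborhood of $\cj D$ and $\vfi'$ vanishes somewhere on $L$.
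\end{definition}

For $D\in\cA_1$ we take $C(L)$ to be the set of zeros of $\vfi'$ on $L$. Then $D\in\cP$, and $\alpha_j=1/m_j$ with integers $m_j\ge2$.

The formula $p_n\sim\sqrt N\phi'\phi^n$ is due to Carleman \cite{Ca} for analytic curves and to Suetin \cite{Su} for smooth ones. For $D\in\cP$, Stylianopoulos \cite{S1} proved it on closed subsets of $\Omega$, and later gave estimates on $L$ \cite{S2}. Beckermann and Stylianopoulos \cite{BS} bounded the relative error in $\Omega$ by $\Ordo(1/n)$ and gave numerical evidence that this order is sharp. For $\lambda_n$, sharpness was shown by an example in \cite{M2}.

When $D\in\cA_1$, the formula persists inside $D$. In this case $h$ is analytic near $\T$. Let $\rho_*<|w|<1/\rho_*$ be the largest annulus in which it is meromorphic. Let $D_1$ be the set of $z\in D$ such that, among the zeros of $h-\vfi(z)$ in $\rho_*<|w|<1$ counted with multiplicity, exactly one has the largest modulus. Call this zero $\Phi(z)$, put $\Phi=\phi$ on $\cj\Omega$, and set $\Omega^*=D_1\cup(\cj\Omega\setminus C(L))$.

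\begin{theorem}[Mi\~na-D\'iaz, Wennman \cite{MW}]\label{thm:MW}
If $D\in\cA_1$, then $\Omega^*$ is open, $\Phi$ is univalent on it, and uniformly on closed subsets of $\Omega^*$,
\[
p_n(z)=\sqrt N\,\Phi'(z)\Phi(z)^n\big(1+\Ordo(n^{-1}\log n)\big).
\]
\end{theorem}

They also show that $\Omega^*$ cannot be enlarged. They remark that $\log n$ can be replaced by an iterated logarithm, and they expect that this factor is an artifact of the proof.

\subsection{A complete expansion on the maximal open set}
For $D\in\cP$ we define
\begin{equation}\label{eq:R1}
\omega_j=\phi(z_j),\qquad c_j=\frac{(1-\alpha_j)^2}{6\alpha_j},\qquad
R_1(w)=\frac12\sum_{j=1}^q c_j\,\frac{w+\omega_j}{w-\omega_j}.
\end{equation}
Our first result determines the error in Theorem \ref{thm:MW} to all orders.

\begin{theorem}\label{thm:A}
Let $D\in\cA_1$. There are rational functions $R_1,R_2,\dots$, with $R_1$ given by \eqref{eq:R1}, such that for every $M\ge1$,
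\[
p_n(z)=\sqrt N\,\Phi'(z)\Phi(z)^n\Big(1+\sum_{m=1}^M\frac{R_m(\Phi(z))}{N^m}+\Ordo(N^{-M-1})\Big)
\]
uniformly on closed subsets of $\Omega^*$. The poles of $R_m$ lie among the points $\omega_j$ and have order at most $m$.
\end{theorem}

The real part of $R_1(w)$ has the sign of $|w|-1$, so the $q$ zeros of $R_1$ lie on $\T$. The error in Theorem \ref{thm:MW} is therefore $\Ordo(1/n)$, and for every $D\in\cA_1$ this order is exact at all but $q$ points of $\Omega^*$. Higher-order expansions were previously obtained for weighted Bergman polynomials on domains with analytic \cite{HW} or smooth \cite{Hu} boundary.

\subsection{Arbitrary corners}
The coefficient $R_1$ does not rely on reflection invariance. For $D\in\cP$ put
\[
\beta_j=2-\alpha_j,\qquad \tau_j=\beta_j/\alpha_j,\qquad \xi_j=\vfi(z_j),\qquad \delta_0=\min\{1,\tau_1,\dots,\tau_q\}.
\]
Then $\delta_0\le\beta_j$ for all $j$, and $\delta_0=1$ unless $D$ has a reentrant corner. \emph{From now on, $\delta$ is an arbitrary fixed number in $(0,\delta_0)$.}

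\begin{theorem}\label{thm:B}
Let $D\in\cP$.

{\rm(i)} Uniformly on closed subsets of $\cj\Omega\setminus C(L)$,
\begin{equation}\label{eq:ext}
p_n(z)=\sqrt N\,\phi'(z)\phi(z)^n\Big(1+\frac{R_1(\phi(z))}{N}+\Ordo(N^{-1-\delta})\Big).
\end{equation}

{\rm(ii)} Suppose that $\vfi$ has no analytic continuation to a neighborhood of $\cj D$. Then there are numbers $\mu\ge\delta_0$ and $\epsilon>0$, a nonempty set $J\subset\{1,\dots,q\}$, and constants $C_j\ne0$ such that, uniformly on compact subsets of $D$,
\begin{equation}\label{eq:int}
p_n(z)=N^{-\mu-1/2}\Big(\vfi'(z)\sum_{j\in J}\frac{C_j\,\omega_j^N}{(\vfi(z)-\xi_j)^2}+\Ordo(N^{-\epsilon})\Big).
\end{equation}
Moreover, every point of $L\setminus C(L)$ has a neighborhood in $\C$ on which $p_n$ is, uniformly, the sum of the right-hand sides of \eqref{eq:ext} and \eqref{eq:int}.
\end{theorem}

The data $\mu$, $J$ and $C_j$ are given in \eqref{eq:mu} and \eqref{eq:Cj}. If the largest angle of $D$ is not of the form $\pi/m$ with $m\in\N$, then $\mu=\min_j\tau_j$, and $J$ lists the corners with that angle.

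At a corner, $p_n$ has a scaling limit that depends only on the angle. Let $a_j\ne0$ be defined by $\psi(\omega_je^s)-z_j\sim a_js^{\beta_j}$ as $s\to0^+$, and put $\kappa_j=\alpha_j^{\alpha_j}\beta_j^{\beta_j}a_j$.

\begin{theorem}\label{thm:C}
Let $D\in\cP$. Uniformly for $\zeta$ in compact subsets of $\C$,
\[
p_n\Big(z_j+\frac{\kappa_j\zeta}{N^{\beta_j}}\Big)
=\frac{\sqrt{\tau_j}\,\omega_j^N N^{\beta_j-1/2}}{\kappa_j}
\Big(\sum_{m=0}^\infty\frac{\Gamma(1+\alpha_j(m+1))}{m!\,(m+1)!}\,\zeta^m+\Ordo(N^{-\delta})\Big).
\]
\end{theorem}

For the square with vertices $\pm1,\pm i$, this gives $p_n(1)/N\to1.0618\ldots$. The values for $n=1,2,3$ are approximately $1.085$, $1.059$ and $1.070$.

\subsection{Zeros and leading coefficients}
Let $\nu_n$ be the normalized zero counting measure of $p_n$, and let $\sigma_L$ be the equilibrium measure of $L$. Levin, Saff and Stylianopoulos \cite{LSS} proved that some subsequence of $(\nu_n)$ tends to $\sigma_L$ if and only if $\vfi$ has a singularity on $L$. The full sequence is known to converge when there is a reentrant corner \cite{SS}. In the class $\cP$ this extra condition is unnecessary. The next result applies, for instance, to every regular polygon with at least five sides.

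\begin{corollary}\label{cor:zeros}
Under the hypotheses of Theorem \ref{thm:B}{\rm(ii)}, each compact subset of $D$ contains at most $2|J|-2$ zeros of $p_n$ for all large $n$, and the full sequence $(\nu_n)$ converges weak$^*$ to $\sigma_L$.
\end{corollary}

The leading coefficients determine the partition function of the Coulomb gas in $D$:
\[
Z_n=\frac1{n!}\int_{D^n}\prod_{k<l}|\zeta_k-\zeta_l|^2\dd A(\zeta_1)\cdots\mathrm{d}A(\zeta_n)=\prod_{k=0}^{n-1}\lambda_k^{-2}.
\]

\begin{corollary}\label{cor:Z}
If $D\in\cP$, then $\lambda_n^2=N\gamma^{2N}\big(1+N^{-1}\sum_jc_j+\Ordo(N^{-1-\delta})\big)$, and there is a real constant $E_D$ such that
\[
\log\big(n!\,\gamma^{n(n+1)}Z_n\big)=-\Big(\sum_jc_j\Big)\log n+E_D+\Ordo(n^{-\delta}).
\]
\end{corollary}

Johansson and Viklund \cite{JV} obtained the logarithmic term with error $\mathrm{o}(\log n)$. They conjectured the existence of $E_D$ in Section 1.3 of the arXiv version of that paper.

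We do not treat cusps or the transition zones $N^{-\beta_j}\ll|z-z_j|\ll1$, and we prove an expansion to all orders only for the class $\cA_1$.

\section{From two series to asymptotics across $L$}\label{s:overview}

\subsection{Two series for $p_n$}
Let $D\in\cP$, and let $F_l$ be the Faber polynomial, that is, the polynomial part of $\phi^l$ at infinity. The Grunsky matrix $B=(b_{kl})_{k,l\ge1}$ is the symmetric matrix defined by
\begin{equation}\label{eq:Faber}
F_l(\psi(w))=w^l+\sum_{k\ge1}\sqrt{l/k}\;b_{kl}\,w^{-k},\qquad|w|>1 .
\end{equation}
Put $f_k=F_k'/\sqrt k$. We use two known facts, valid for every quasiconformal curve and hence for $D\in\cP$:
\[
\br{f_l,f_k}=(I-B^*B)_{kl},\qquad \|B\|_{\ell^2\to\ell^2}<1;
\]
see \cite[Lemma 2.1]{BS} and \cite[Theorems 9.12 and 9.13]{Po}. Polynomials are dense in $A^2(D)$, so $(f_k)$ is a Riesz basis. Its dual basis $(g_k)$ has Gram matrix $(I-B^*B)^{-1}$, and every $f\in A^2(D)$ satisfies $f=\sum\br{f,g_k}f_k=\sum\br{f,f_k}g_k$. We shall see in Lemma \ref{lem:dual} that
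\begin{equation}\label{eq:g}
g_k(z)=\frac{\sqrt k\,\vfi'(z)}{2\pi i}\int_\T\frac{w^{k-1}\dd w}{h(w)-\vfi(z)},\qquad z\in D .
\end{equation}

Let $(e_k)$ be the standard basis of $\ell^2$, let $P$ be the projection onto the first $N$ coordinates, and let $P^\perp=I-P$. Let $v\in\ell^2$, which depends on $N$, be the unique solution of $v=B^*B(e_N+Pv)$. Equivalently,
\begin{equation}\label{eq:v}
(I-B^*B)(e_N+Pv)=e_N-P^\perp v .
\end{equation}
For the polynomial $p=f_N+\sum_{k\le N}v_kf_k$, this says that $\br{p,f_k}$ equals $0$ for $k<N$, $1$ for $k=N$, and $-v_k$ for $k>N$. Hence $p$ is a multiple of $p_n$ and $\|p\|^2=1+v_N$. This proves the following.

\begin{proposition}\label{prop:series}
For $D\in\cP$ we have $\lambda_n^2=N\gamma^{2N}(1+v_N)$ and, in $D$,
\begin{equation}\label{eq:series}
\sqrt{1+v_N}\;p_n=f_N+\sum_{k\le N}v_kf_k=g_N-\sum_{k>N}v_kg_k .
\end{equation}
\end{proposition}

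The first series is the starting point of \cite{BS}. For $D\in\cA_1$, a series in the functions \eqref{eq:g} was obtained in \cite{MW}, with recursively defined coefficients. Both papers work with upper bounds for the coefficients. Our main step is to find their asymptotics.

\subsection{Asymptotic behavior of the coefficients}
In Lemma \ref{lem:WH} we attach to each corner the solution $V_j$ of a Wiener--Hopf equation. It is a bounded $C^1$ function on $(0,\infty)$ with $V_j(1)=c_j$.

\begin{proposition}\label{prop:v}
Let $D\in\cP$, and put $\tilde v_k=(kN)^{-1/2}\sum_j\omega_j^{N-k}V_j(k/N)$. Then $\|v-\tilde v\|=\Ordo(N^{-1/2-\delta})$, and $v_k-\tilde v_k=\Ordo((kN)^{-1/2}N^{-\delta})$ uniformly in $k\ge1$.
\end{proposition}

\begin{proposition}\label{prop:vfull}
Let $D\in\cA_1$. There are $C^\infty$ functions $V_{j,m}$ on $[1/2,\infty)$ such that for every $M\ge1$, uniformly in $k\ge N/2$,
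\[
\sqrt{kN}\,v_k=\sum_j\omega_j^{N-k}\sum_{m=0}^{M-1}N^{-m}V_{j,m}(k/N)+\Ordo(N^{-M}).
\]
\end{proposition}

We use these results through the function
\[
Y_N(w)=\frac1{\sqrt{1+v_N}}\times
\begin{cases}
1+\sum_{k\le N}\sqrt{k/N}\,v_k\,w^{k-N},&|w|>1,\\[2pt]
1-\sum_{k>N}\sqrt{k/N}\,v_k\,w^{k-N},&|w|<1.
\end{cases}
\]
To treat Theorems \ref{thm:A} and \ref{thm:B} together, let $(\widetilde Y_N,\varepsilon_N,b)$ stand for either of the triples
\[
\Big(1+\frac{R_1}N,\ N^{-1-\delta},\ 2\Big)\ \ (D\in\cP),\qquad
\Big(1+\sum_{m=1}^M\frac{R_m}{N^m},\ N^{-M-1},\ M+1\Big)\ \ (D\in\cA_1).
\]
Put $\varrho(w)=\min\{1,||w|-1|\}$.

\begin{corollary}\label{cor:Y}
For suitable rational functions $R_m$ of the kind described in Theorem \ref{thm:A}, we have in both cases
\[
Y_N(w)=\widetilde Y_N(w)+\Ordo(\varepsilon_N\varrho(w)^{-b}),\qquad |w|\ne1 .
\]
\end{corollary}

\begin{proof}
Write $k=N+r$. By Proposition \ref{prop:v}, $\sqrt{kN}v_k$ is bounded and equals $\sum_jc_j\omega_j^{-r}+\Ordo(N^{-\delta}(1+|r|))$. If $D\in\cA_1$, there are polynomials $\pi_{j,m}$ of degree at most $m$ with
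\[
\sqrt{kN}\,v_k=\sum_j\omega_j^{-r}\sum_{m<M}N^{-m}\pi_{j,m}(r)+\Ordo\big(N^{-M}(1+|r|)^M\big).
\]
For $|r|\le N/2$ this follows from Proposition \ref{prop:vfull} and Taylor's formula. For $|r|>N/2$ the error term dominates all other terms. Comparing the two expansions for fixed $r$ gives $\pi_{j,0}=c_j$.

For a polynomial $\pi$, the sums $\sum_{r\le0}\pi(r)u^r$ for $|u|>1$ and $-\sum_{r>0}\pi(r)u^r$ for $|u|<1$ equal the same rational function $\pi(u\partial_u)\frac u{u-1}$. Its only pole is at $1$, of order $\deg\pi+1$. Apply this with $u=w/\omega_j$. Summing the error terms gives $\Ordo(\varepsilon_N\varrho^{-b})$. Finally, multiply by the expansion of $(1+v_N)^{-1/2}$, which comes from the case $r=0$. The coefficient of $1/N$ is $\sum_jc_j\big(\frac w{w-\omega_j}-\frac12\big)=R_1(w)$.
\end{proof}

\subsection{Gluing without loss}
The estimate in Corollary \ref{cor:Y} degenerates on $\T$. The following classical device, an elementary case of the Levinson--Sj\"oberg theorem (see \cite{Do}), removes the degeneration. Applied to the bounds in \cite{MW}, it already eliminates the logarithm from Theorem \ref{thm:MW}.

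\begin{lemma}\label{lem:glue}
Let $b\in\N$. If $f$ is analytic for $|\zeta|\le1$ and $|f(\zeta)|\le|\I\zeta|^{-b}$ there, then $|f(\zeta)|\le(8/3)^b$ for $|\zeta|\le1/2$.
\end{lemma}

\begin{proof}
On $\T$ we have $|1-\zeta^2|=2|\I\zeta|$. Apply the maximum principle to $(1-\zeta^2)^bf(\zeta)$.
\end{proof}

\section{Auxiliary estimates}

In this section $D\in\cP$. The letters $c$ and $\epsilon$ denote small positive constants that may change from line to line. For $t>0$ we write $\br t=\min\{t,1/t\}$.

We rely on Lehman's theorem \cite{Le}. A conformal map of a half-disk onto an analytic corner, and its inverse, continue analytically near the vertex to every sector of finite opening on the Riemann surface of the logarithm, and have asymptotic expansions there. We need only the leading terms:
\begin{align}
\psi_j(s):=\psi(\omega_je^s)-z_j&=a_js^{\beta_j}\big(1+\Ordo(|s|^\delta)\big),\label{eq:Leh1}\\
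\vfi(z)-\xi_j&=a_j'(z-z_j)^{1/\alpha_j}\big(1+\Ordo(|z-z_j|^\epsilon)\big),\label{eq:Leh2}
\end{align}
where $a_j,a_j'\neq0$. Formula \eqref{eq:Leh1} holds for any $\delta<\min\{1,\beta_j\}$. By Cauchy's estimates, both formulas may be differentiated.

\subsection{Grunsky coefficients and Faber polynomials}
Put
\[
K_j(t)=-\frac{\beta_j}{\pi}\,\frac{\sin\pi\beta_j}{t^{\beta_j}+t^{-\beta_j}-2\cos\pi\beta_j},\qquad t>0 .
\]
When no $\alpha_j$ equals $1$, the next lemma is due to Johansson and Viklund \cite{JV}. We give a proof that allows such angles. Deformed contours of this kind also appear in \cite{M1,S1}.

\begin{lemma}\label{lem:Gr}
We have
\[
\sqrt{kl}\,b_{kl}=\sum_j\omega_j^{k+l}K_j(k/l)+\Ordo(\max\{k,l\}^{-\delta}).
\]
In particular, $\sqrt{kl}\,b_{kl}=\Ordo(\br{k/l}^\delta)$ and $\|Be_k\|=\Ordo(k^{-1/2})$.
\end{lemma}

\begin{proof}
Let $\Sigma_\eta$ be the curve $e^{i\theta-\eta d(\theta)}$, where $d(\theta)$ is the arc distance from $e^{i\theta}$ to $\{\omega_1,\dots,\omega_q\}$. Fix a small $\eta>0$. In the coordinate $\omega_je^s$ near $\omega_j$, the curves $\Sigma_\eta$ and $\Sigma_{2\eta}$ consist of rays $\arg s=\pm\theta_1$ and $\arg s=\pm\theta_2$, where $\pi/2<\theta_1<\theta_2<\min\{\pi,\pi/\beta_j\}$.

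The derivative of $(\psi_j/a_j)^{1/\beta_j}$ tends to $1$ as $s\to0$, so $\psi_j$ is injective near $0$ in $|\arg s|\le\theta_2$. Across the rest of $\T$, the map $\psi$ extends conformally by reflection. Since $\psi$ is injective on $|w|\ge1$, compactness shows that for small $\eta$ it is continuous and injective on and outside $\Sigma_{2\eta}$, and analytic there except at the $\omega_j$.

For large $R$,
\begin{equation}\label{eq:Fint}
F_l(z)=\frac1{2\pi i}\int_{|u|=R}\frac{u^l\psi'(u)}{\psi(u)-z}\dd u .
\end{equation}
Take $z=\psi(w)$ with $w\in\Sigma_\eta\setminus\{\omega_1,\dots,\omega_q\}$, and move the contour to $\Sigma_{2\eta}$. The residue is $w^l$, so \eqref{eq:Faber} gives
\[
\sqrt{l/k}\;b_{kl}=\frac1{(2\pi i)^2}\int_{\Sigma_\eta}\int_{\Sigma_{2\eta}}\frac{w^{k-1}u^l\psi'(u)}{\psi(u)-\psi(w)}\dd u\dd w .
\]
By symmetry we may assume $k\le l$. Unless $u$ and $w$ are both close to the same $\omega_j$, the denominator is bounded away from zero. That part of the integral is $\Ordo(k^{-1}\sum_jl^{-\beta_j})=\Ordo(k^{-1}l^{-\delta})$.

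Near $\omega_j$, put $w=\omega_je^s$, $u=\omega_je^t$ and $\beta=\beta_j$. On our rays $|t^\beta-s^\beta|\ge c(|s|+|t|)^\beta$. Since $\delta<\beta$, \eqref{eq:Leh1} yields
\[
\frac{\psi_j'(t)}{\psi_j(t)-\psi_j(s)}=\frac{\beta t^{\beta-1}}{t^\beta-s^\beta}+\Ordo(|t|^{\delta-1}).
\]
The main term is itself $\Ordo(|t|^{\delta-1})$ when $|s|+|t|\ge c$, and $|e^{ks+lt}|\le e^{-c(k|s|+l|t|)}$. Up to $\Ordo(k^{-1}l^{-\delta})$, the corner therefore contributes $\omega_j^{k+l}$ times
\[
\frac1{(2\pi i)^2}\iint e^{ks+lt}\frac{\beta t^{\beta-1}}{t^\beta-s^\beta}\dd t\dd s,
\]
taken over the full rays.

On each of the four pairs of rays, substitute $t=sx$ and integrate in $s$. We obtain integrals of $-\beta x^{\beta-1}/((x^\beta-1)(k+lx))$ from $0$ to $\infty$. They carry a plus sign along $\arg x=\pm(\theta_2-\theta_1)$ and a minus sign along $\arg x=\pm(\theta_2+\theta_1)$. The two sectors $\theta_2-\theta_1<|\arg x|<\theta_2+\theta_1$ contain only the poles $x=(k/l)e^{\pm i\pi}$. By the residue theorem, the last display equals
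\[
\frac{\beta}{\pi k}\I\frac1{(k/l)^\beta e^{i\pi\beta}-1}=\frac{K_j(k/l)}k .
\]
Multiplication by $k$ completes the proof.
\end{proof}

Let $E_\beta(\zeta)=\sum_{m\ge0}\zeta^m/\Gamma(1+\beta m)$ be the Mittag-Leffler function. For points of $L$, and without a rate, the next limit appears in \cite{St}.

\begin{lemma}\label{lem:ML}
Let $\beta=\beta_j$ and $R>0$. Uniformly for $|\zeta|\le R$ and $k\ge1$,
\[
F_k(z_j+a_jk^{-\beta}\zeta)=\omega_j^k\,\beta E_\beta(\zeta)+\Ordo(k^{-\delta}).
\]
\end{lemma}

\begin{proof}
We may assume that $k$ is large. In $\Sigma_{2\eta}$, replace the part $|t|<(2R)^{1/\beta}/k$ near $\omega_j$ by the arc $|t|=(2R)^{1/\beta}/k$, $|\arg t|\le\theta_2$. On and outside the new contour we have $|\psi-z_j|\ge\frac32R|a_j|k^{-\beta}$, so this contour may be used in \eqref{eq:Fint}. Its part away from $\omega_j$ contributes $\Ordo(k^{-\delta})$, as before. Near $\omega_j$ the integrand is
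\[
\omega_j^ke^{kt}\Big(\frac{\beta t^{\beta-1}}{t^\beta-k^{-\beta}\zeta}+\Ordo(|t|^{\delta-1})\Big)\dd t ,
\]
and the error term contributes $\Ordo(k^{-\delta})$. Extend the rays to infinity, expand in powers of $\zeta$, and use Hankel's formula $\frac1{2\pi i}\int e^tt^{-1-\beta m}\dd t=1/\Gamma(1+\beta m)$.
\end{proof}

\subsection{The model equation}
For functions on $(0,\infty)$ we write
\[
(f*g)(t)=\int_0^\infty f(t/y)g(y)\frac{\mathrm{d}y}y,\qquad \hat f(s)=\int_0^\infty f(t)t^{s-1}\dd t .
\]
Let $\chi$ be the indicator function of $(0,1]$, and let $\cX_\delta$ be the Banach space of measurable functions with $\sup|f(t)|\br t^{-\delta}<\infty$. Put
\[
W_j(s)=\frac{\Gamma(1+s)\,\Gamma(1+s/\tau_j)}{\sqrt{\alpha_j\beta_j}\;\Gamma(1+s/\beta_j)^2}\,\big(\alpha_j^{\alpha_j}\beta_j^{\beta_j}\big)^{-s/\beta_j}.
\]

\begin{lemma}\label{lem:WH}
Convolution with $K_j$ has norm less than $1$ on $\cX_\delta$. The system
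\begin{equation}\label{eq:WH}
U_j=K_j+K_j*(\chi V_j),\qquad V_j=K_j*U_j
\end{equation}
has a $C^1$ solution, independent of $\delta$, with $U_j,\,tU_j',\,V_j,\,tV_j'\in\cX_\delta$. It satisfies $V_j(1)=c_j$ and, for $\R s\ge0$,
\begin{equation}\label{eq:W}
1+\int_0^1V_j(t)t^{s-1}\dd t=W_j(s),\qquad 1-\int_1^\infty V_j(t)t^{-s-1}\dd t=\frac1{W_j(s)} .
\end{equation}
If $\alpha_j\ne1$, then $V_j>0$.
\end{lemma}

\begin{proof}
We drop the index $j$. The classical integral
\begin{equation}\label{eq:Mellin}
\frac1\pi\int_0^\infty\frac{t^{s-1}\sin\vartheta\dd t}{t+t^{-1}-2\cos\vartheta}=\frac{\sin((\pi-\vartheta)s)}{\sin\pi s},\qquad0<\vartheta<2\pi,\quad|\R s|<1,
\end{equation}
and the reflection formula for $\Gamma$ give, for $|\R s|<\beta$,
\begin{equation}\label{eq:symbol}
\hat K(s)=\frac{\sin(\pi(1-\alpha)s/\beta)}{\sin(\pi s/\beta)},\qquad
1-\hat K(s)^2=\frac{\sin(\pi s)\sin(\pi s/\tau)}{\sin^2(\pi s/\beta)}=\frac1{W(s)W(-s)} .
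\end{equation}
Since $\delta<\min\{1,\tau\}$, it follows that $|\hat K(\pm\delta)|<1$. The kernel $K$ has constant sign and $\br t^\delta\le t^{\pm\delta}$. Hence convolution with $K$ has norm at most $|\hat K(\delta)|$ on $\cX_\delta$. A Neumann series now solves \eqref{eq:WH}, and its terms for $V$ are positive if $\alpha\ne1$. The bounds on the derivatives follow from $|tK'|\le C|K|$.

Denote the left-hand sides in \eqref{eq:W} by $A_1(s)$ and $A_2(s)$. They are bounded and analytic for $\R s\ge0$. So are $W$ and $1/W$, since Stirling's formula gives
\[
W(s)=1+\frac{1+\tau-2\beta}{12s}+\Ordo(|s|^{-2})=1+\frac{c_j}s+\Ordo(|s|^{-2}).
\]
On the imaginary axis, \eqref{eq:WH} yields $A_1(s)-A_2(-s)=\hat V(s)=\hat K(s)^2A_1(s)$. By \eqref{eq:symbol} this means that $A_1(s)/W(s)=A_2(-s)W(-s)$. The two sides thus define a bounded entire function. It tends to $1$ as $s\to+\infty$, which proves \eqref{eq:W}. Finally, $V(1)=\lim_{s\to+\infty}s(A_1(s)-1)=c_j$.
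\end{proof}

To compare sums with integrals we use two standard formulas. Let $|\omega|=1$, and let $[\omega]$ be $1$ if $\omega=1$ and $0$ otherwise. For an integrable $C^1$ function $f$ on $[l_1,l_2]$, where $l_2\le\infty$, summation by parts gives
\begin{equation}\label{eq:sum1}
\sum_{l=l_1}^{l_2}\omega^lf(l)=[\omega]\int_{l_1}^{l_2}f+\Ordo\Big(\sup|f|+\int_{l_1}^{l_2}|f'|\Big).
\end{equation}
If $f$ and all its derivatives are integrable on $[1,\infty)$, then
\begin{multline}\label{eq:sum2}
\frac1N\sum_{l>N}\omega^{l-N}f(l/N)=[\omega]\int_1^\infty f+\sum_{m=1}^{M-1}\frac{\mathsf b_m(\omega)}{N^m}f^{(m-1)}(1)\\
+\Ordo\Big(N^{-M}\int_1^\infty|f^{(M)}|\Big)
\end{multline}
with certain constants $\mathsf b_m(\omega)$. This is the Euler--Maclaurin--Boole formula. It follows by repeated integration by parts, because the measure $\sum_{l\in\mathbb Z}\omega^l\delta_l-[\omega]\,\mathrm{d}x$ has bounded primitives of every order. The implied constants depend only on $\omega$ and $M$.

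\subsection{The dual basis}

\begin{lemma}\label{lem:dual}
Let $F$ be bounded and analytic in $D$ and continuous up to $L\setminus C(L)$, with $F'\in A^2(D)$. Then
\begin{equation}\label{eq:coef}
\br{F',g_k}=\frac{\sqrt k}{2\pi i}\int_\T F(\psi(w))w^{-k-1}\dd w .
\end{equation}
Moreover, \eqref{eq:g} holds.
\end{lemma}

\begin{proof}
Put $y_k=\br{F',g_k}$ and $S_m=\sum_{k\le m}y_kF_k/\sqrt k$. Since $y\in\ell^2$ and $B$ is bounded, \eqref{eq:Faber} shows that $S_m\circ\psi$ converges in $L^2(\T)$. The limit has Fourier coefficients $y_k/\sqrt k$ for $k\ge1$. Also $S_m'\to F'$ in $A^2(D)$. Hence, modulo constants, $S_m\circ\vfi^{-1}\to F\circ\vfi^{-1}$ in the Dirichlet space of the disk, and so in $L^2(\T)$. Pass to subsequences that converge almost everywhere. As $h$ is a diffeomorphism off a finite set, the limit of $S_m\circ\psi$ is $F\circ\psi$ plus a constant. This proves \eqref{eq:coef}.

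Now fix $z\in D$ and take $F=\cj{\vfi'(z)}\vfi/(1-\cj{\vfi(z)}\vfi)$. Then $F'$ is the reproducing kernel at $z$, so $\br{F',g_k}=\cj{g_k(z)}$. Conjugating \eqref{eq:coef} and using $|h|=1$ gives \eqref{eq:g}.
\end{proof}

We next continue $h$ into the unit disk. Let $\vfi_\pm$ be the continuations of $\vfi$ to the part of $\Omega$ near $z_j$ across the arcs $L_\pm=\{\psi(\omega_je^{\pm it}):0<t<c\}$. Put $h_\pm(s)=\vfi_\pm(\psi(\omega_je^s))$ for small $s$ with $\R s\ge0$. The reflection $h_\pm(-\cj s)=1/\cj{h_\pm(s)}$ continues $h(\omega_je^s)$ to the quadrants $\R s\le0$, $\pm\I s\ge0$.

Thus, for small $r$, the function $h$ is analytic in the annulus $e^{-r}\le|w|\le1$ cut along the radii that end at the $\omega_j$. It is continuous up to either side of each cut, where its values are $h_\pm(-x)$, $0\le x\le r$.

\begin{lemma}\label{lem:jump}
If $\vfi$ is analytic at $z_j$, then $h_+(-x)=h_-(-x)$, and we set $\mu_j=\infty$. Otherwise there are $d_j\ne0$ and $\mu_j<\infty$ such that
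\[
h_+(-x)-h_-(-x)=2\pi i\,d_j\,x^{\mu_j}\big(1+\Ordo(x^\epsilon)\big),\qquad x\to0^+ .
\]
We have $\mu_j=\tau_j$ if $1/\alpha_j\notin\N$, and $\mu_j>\tau_j$ if $1/\alpha_j\in\N$.
\end{lemma}

\begin{proof}
The jump is the complex conjugate of $(\vfi_--\vfi_+)/(\vfi_+\vfi_-)$ at $z=\psi(\omega_je^x)$, and $z-z_j=a_jx^{\beta_j}(1+\Ordo(x^\delta))$. It therefore suffices to study $\vfi_+-\vfi_-$ at these points. The branches of $\arg(z-z_j)$ belonging to $\vfi_+$ and $\vfi_-$ differ by $2\pi$. If $1/\alpha_j\notin\N$, the two leading terms given by \eqref{eq:Leh2} do not cancel, and the claim follows with $\mu_j=\beta_j/\alpha_j$.

Let $\alpha_j=1/m$. We use iterated reflections, as in the geometric description of $\cA_1$ in \cite{MW}. Let $\sigma_\pm$ be the Schwarz reflections in $L_\pm$, which are defined in a full neighborhood of $z_j$. Their lifts to the logarithmic surface satisfy $\vfi\circ\sigma_\pm=1/\cj\vfi$. So $\vfi$ is invariant under the lift of $G=(\sigma_-\circ\sigma_+)^m$. This lift makes one full turn, from the sheet of $\vfi_+$ to that of $\vfi_-$. Hence $\vfi_+=\vfi_-\circ G$, where $G$ is analytic at $z_j$, $G(z_j)=z_j$ and $G'(z_j)=1$.

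If $G$ is the identity, then $\vfi$ is single-valued and bounded near $z_j$, and so analytic there. If not, $G(z)-z$ has a zero of finite order $p+1\ge2$ at $z_j$. The differentiated form of \eqref{eq:Leh2} then gives
\[
\vfi_+-\vfi_-=C(z-z_j)^{m+p}\big(1+\Ordo(|z-z_j|^\epsilon)\big),\qquad C\ne0,
\]
so that $\mu_j=\beta_j(m+p)$.
\end{proof}

We now define
\begin{equation}\label{eq:mu}
\mu=\min_j\mu_j\ge\delta_0,\qquad J=\{j:\mu_j=\mu\}.
\end{equation}
Thus $\mu=\infty$ exactly when $\vfi$ is analytic in a neighborhood of $\cj D$.

\begin{lemma}\label{lem:g}
Each $z_0\in\cj D\setminus C(L)$ has a neighborhood $\cU$ carrying analytic functions $g_k^\circ$ such that, on $\cU\cap D$,
\[
g_k=g_k^\circ\quad\text{if }z_0\in D,\qquad g_k=\sqrt k\,\phi'\phi^{k-1}+g_k^\circ\quad\text{if }z_0\in L .
\]
Uniformly on $\cU$, we have $g_k^\circ=\Ordo(e^{-ck})$ if $\mu=\infty$, and otherwise
\begin{equation}\label{eq:gcirc}
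g_k^\circ=k^{-\mu-1/2}\Big(\Gamma(1+\mu)\,\vfi'\sum_{j\in J}\frac{d_j\,\omega_j^k}{(\vfi-\xi_j)^2}+\Ordo(k^{-\epsilon})\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Lambda$ consist of the circle $|w|=e^{-r}$ and both sides of the cuts. Define $g_k^\circ$ by \eqref{eq:g} with $\Lambda$ in place of $\T$. The function $h$ maps $\T$ injectively onto $\T$, and if $z_0\in L$ it is conformal near $\phi(z_0)$. We may therefore choose first $r$ and then $\cU$ so small that $h(w)-\vfi(z)$ is bounded away from zero on $\Lambda\times\cU$, and the following holds for $z\in\cU\cap D$. In the cut annulus, $h-\vfi(z)$ has no zero if $z_0\in D$, and has only the simple zero $\phi(z)$ if $z_0\in L$. Since $h'(\phi)\phi'=\vfi'$, the residue theorem gives the first assertion.

In the integral over $\Lambda$, the circle contributes $\Ordo(e^{-rk})$, and the $j$th cut contributes
\[
\omega_j^k\int_0^re^{-kx}\,\frac{h_+(-x)-h_-(-x)}{(h_+(-x)-\vfi(z))(h_-(-x)-\vfi(z))}\dd x .
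\]
Now apply Lemma \ref{lem:jump} and the relation $h_\pm(-x)=\xi_j+\Ordo(x^{\tau_j})$.
\end{proof}

For reflection-invariant corners, the Gram matrix of the dual basis can be expanded to all orders. Put
\[
T=(I-B^*B)^{-1}-I=(I-B^*B)^{-1}B^*B\ge0 .
\]

\begin{lemma}\label{lem:T}
Let $D\in\cA_1$. There are $C^\infty$ functions $T_{j,m}$ on $(0,\infty)^2$, homogeneous of degree $-m$, such that for every $M\ge1$,
\begin{equation}\label{eq:T}
\sqrt{kl}\,T_{kl}=\sum_j\omega_j^{l-k}\sum_{m=0}^{M-1}T_{j,m}(k,l)+\Ordo(\max\{k,l\}^{-M}).
\end{equation}
For $t,y\ge1/2$, each function $(t\partial_t)^{a}(y\partial_y)^{a'}T_{j,m}(t,y)$ is $\Ordo(\br{t/y})$. Moreover, $T_{j,0}(t,y)=T_j(t/y)$, where $\hat T_j=\hat K_j^2/(1-\hat K_j^2)$.
\end{lemma}

\begin{proof}
The function $h$ is analytic near $\T$ and injective on $\T$. Its critical points on $\T$ are the $\omega_j$, and $h-\xi_j$ vanishes at $\omega_j$ to order $\tau_j=2m_j-1$. For small $s$, the small solutions $t$ of $h(\omega_je^t)=h(\omega_je^s)$ are therefore given by analytic functions
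\[
t_{j,r}(s)=e^{i\vartheta_r}s+\Ordo(s^2),\qquad \vartheta_r=2\pi r/\tau_j,\quad|r|<m_j ,
\]
with $t_{j,0}(s)=s$. Fix a small $y_0>0$. For $r\ne0$ and real $y$ with $0<|y|<y_0$, we have $\R t_{j,r}(iy)\le-c|y|$ if $ry>0$, and $\R t_{j,r}(iy)>0$ if $ry<0$. By compactness there is $\rho<1$ with the following property. If $w\in\T$, $\rho\le|u|\le1$, $u\ne w$ and $h(u)=h(w)$, then $w=\omega_je^{iy}$ and $u=\omega_je^{t_{j,r}(iy)}$, with $|y|<y_0$ and $ry>0$.

By \eqref{eq:g} and an integration by parts, a primitive of $\sqrt l\,g_l$ is
\[
H_l(z)=\frac1{2\pi i}\int_\T\frac{u^lh'(u)}{h(u)-\vfi(z)}\dd u .
\]
For $z\in D$ near a given point of $L$, move the contour to a circle of radius between $\rho$ and $\sqrt\rho$ on which the denominator stays away from zero. Finitely many such circles suffice for all of $L$. Each zero $u$ that is crossed contributes $u^l$. Thus $H_l$ is bounded in $D$ and continuous up to $L\setminus C(L)$. Uniformly for $w\in\T\setminus\{\omega_1,\dots,\omega_q\}$,
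\[
H_l(\psi(w))=w^l+\sum_{r:\,ry>0}\omega_j^le^{l\,t_{j,r}(iy)}+\Ordo(e^{-cl}),
\]
where the sum is present only if $w=\omega_je^{iy}$ with $|y|<y_0$. Since $T_{kl}=\br{g_l,g_k}-\delta_{kl}$, formula \eqref{eq:coef} gives
\[
\sqrt{kl}\,T_{kl}=\sum_j\omega_j^{l-k}\sum_{r\ne0}\frac k{2\pi}\int_{|y|<y_0,\ ry>0}e^{l\,t_{j,r}(iy)-iky}\dd y+\Ordo(ke^{-cl}).
\]

Suppose that $k\le2l$, and put $y=x/l$. As $y_0$ is small, Taylor's formula in the variable $1/l$ gives, on the range of integration,
\[
e^{l\,t_{j,r}(ix/l)}=\exp(ie^{i\vartheta_r}x)\sum_{m<M}l^{-m}\Pi_{j,r,m}(x)+\Ordo(l^{-M}e^{-c|x|}),
\]
with polynomials $\Pi_{j,r,m}$ and $\Pi_{j,r,0}=1$. Extending the integrals to half-lines costs $\Ordo(e^{-cl})$. We obtain \eqref{eq:T} for $k\le2l$, with $l^{-m}\Theta_{j,m}(k/l)$ in place of $T_{j,m}(k,l)$. Here $\Theta_{j,m}(t)$ is $t$ times a polynomial in the quantities $(t-e^{i\vartheta_r})^{-1}$, $r\neq0$. In particular, it is smooth on $[0,2]$ and vanishes at $0$.

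Since $T$ is Hermitian, \eqref{eq:T} holds for $l\le2k$ with the terms $k^{-m}\cj{\Theta_{j,m}(l/k)}$. Joining the two expressions by a smooth partition of unity in $k/l$ gives functions $T_{j,m}$ with the stated bounds.

For $m=0$ both expressions equal $T_j(k/l)$, where
\[
T_j(t)=\frac1\pi\sum_{r=1}^{m_j-1}\frac{\sin\vartheta_r}{t+t^{-1}-2\cos\vartheta_r}.
\]
By \eqref{eq:Mellin},
\[
\hat T_j(s)=\sum_{r=1}^{m_j-1}\frac{\sin((\pi-\vartheta_r)s)}{\sin\pi s}=\frac{\sin^2((m_j-1)\pi s/\tau_j)}{\sin(\pi s/\tau_j)\sin\pi s}.
\]
As $(m_j-1)/\tau_j=(1-\alpha_j)/\beta_j$, this equals $\hat K_j^2/(1-\hat K_j^2)$ by \eqref{eq:symbol}.
\end{proof}

\section{Proofs of the asymptotic results}

Since $\delta<\delta_0$ is arbitrary, powers of $\log N$ that multiply $N^{-\delta}$ may be discarded at the end of an argument.

\subsection{Proof of Proposition \ref{prop:v}}
Put $u=B(e_N+Pv)$, so that $v=B^*u$. Define
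\[
\tilde u_k=(kN)^{-1/2}\sum_j\omega_j^{N+k}U_j(k/N),\qquad r'=B(e_N+P\tilde v)-\tilde u,\qquad r''=B^*\tilde u-\tilde v .
\]
We claim that
\begin{equation}\label{eq:res}
|r_k'|+|r_k''|\le C(kN)^{-1/2}\max\{k,N\}^{-\delta}\log(2N).
\end{equation}
By Lemmas \ref{lem:Gr} and \ref{lem:WH},
\[
\sqrt{kN}\,(B^*\tilde u)_k=\sum_{j,j'}\omega_{j'}^{-k}\omega_j^N\sum_{l\ge1}\Big(\frac{\omega_j}{\omega_{j'}}\Big)^lf_{jj'}(l)
+\Ordo\Big(\sum_{l\ge1}\frac{\br{l/N}^\delta}{l\max\{k,l\}^\delta}\Big),
\]
where $f_{jj'}(y)=K_{j'}(k/y)U_j(y/N)/y$. The last sum is both $\Ordo(k^{-\delta})$ and $\Ordo(N^{-\delta}\log 2N)$. Furthermore,
\[
|f_{jj'}(y)|+|yf_{jj'}'(y)|\le Cy^{-1}\br{k/y}^\delta\br{y/N}^\delta\le Cy^{\delta-1}\max\{k,N\}^{-\delta}.
\]
Since $0<\delta<1$, the error in \eqref{eq:sum1} and the integral $\int_0^1f_{jj'}$ are both $\Ordo(\max\{k,N\}^{-\delta})$. Up to errors of this size, the terms with $j\ne j'$ vanish, and the others add up to
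\[
\sum_j\omega_j^{N-k}(K_j*U_j)(k/N)=\sqrt{kN}\,\tilde v_k .
\]
This proves \eqref{eq:res} for $r''$. The same computation, with $V_j$ in place of $U_j$ and $l\le N$, shows that $\sqrt{kN}(BP\tilde v)_k$ equals $\sum_j\omega_j^{N+k}(K_j*\chi V_j)(k/N)$ up to the same errors. Adding the formula of Lemma \ref{lem:Gr} for $Be_N$ and using \eqref{eq:WH}, we get \eqref{eq:res} for $r'$.

It follows that $\|r'\|+\|r''\|=\Ordo(N^{-1/2-\delta}\log^{3/2}2N)$. Now
\[
u-\tilde u=BP(v-\tilde v)+r',\qquad v-\tilde v=B^*(u-\tilde u)+r'',
\]
and $\|B\|<1$. So the same bound holds for $\|u-\tilde u\|+\|v-\tilde v\|$. Finally, $|v_k-\tilde v_k|\le\|Be_k\|\,\|u-\tilde u\|+|r_k''|$, and $\|Be_k\|=\Ordo(k^{-1/2})$. \qed

\subsection{Proof of Proposition \ref{prop:vfull}}
Applying $I+T$ to \eqref{eq:v} gives
\begin{equation}\label{eq:vT}
v+TP^\perp v=Te_N .
\end{equation}
We solve this equation order by order on the indices $k\ge N/2$. Let $\cS$ be the space of $C^\infty$ functions $V$ on $[1/2,\infty)$ with $(t\partial_t)^aV=\Ordo(t^{-1/2})$ for all $a\ge0$. For $V\in\cS$, let $\{V\}_j$ be the vector with entries $(kN)^{-1/2}\omega_j^{N-k}V(k/N)$. Let $\mathcal O_M$ stand for any vector whose entries are $\Ordo(N^{-M}/k)$ for $k\ge N/2$. By Lemma \ref{lem:T}, we have $T_{j,m}(\cdot,1)\in\cS$ and
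\begin{equation}\label{eq:step1}
Te_N=\sum_j\sum_{m<M}N^{-m}\{T_{j,m}(\cdot,1)\}_j+\mathcal O_M .
\end{equation}

Next we show that for $V\in\cS$ there are $S_{j',m}\in\cS$, independent of $M$, with
\begin{equation}\label{eq:step2}
TP^\perp\{V\}_j=\{T_j*((1-\chi)V)\}_j+\sum_{j'}\sum_{m=1}^{M-1}N^{-m}\{S_{j',m}\}_{j'}+\mathcal O_M .
\end{equation}
Put $t=k/N$ and $f_{j',m}(t,y)=T_{j',m}(t,y)V(y)/y$. By \eqref{eq:T}, the $k$th entry on the left, multiplied by $\sqrt{kN}$, is
\[
\sum_{j'}\omega_{j'}^{N-k}\sum_{m<M}N^{-m}\cdot\frac1N\sum_{l>N}\Big(\frac{\omega_{j'}}{\omega_j}\Big)^{l-N}f_{j',m}(t,l/N)+\Ordo(k^{-M}).
\]
Every derivative $(t\partial_t)^a\partial_y^{a'}f_{j',m}$ is $\Ordo(\br{t/y}y^{-3/2})$ for $y\ge1$. Its value at $y=1$ and the integral of its modulus over $y\ge1$ are therefore $\Ordo(t^{-1/2})$. So \eqref{eq:sum2} yields \eqref{eq:step2}.

Third, for each $S\in\cS$ the equation
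\begin{equation}\label{eq:step3}
V+T_j*((1-\chi)V)=S\qquad\text{on }[1/2,\infty)
\end{equation}
has a solution in $\cS$. To see this, let $\cK$ denote convolution with $K_j*K_j$. It is a strict contraction of $\cX_{1/2}$, because $\delta_0=1$. By Lemma \ref{lem:T}, $(I-\cK)^{-1}\cK$ is convolution with $T_j$. Extend $S$ by zero, and let $V\in\cX_{1/2}$ solve $V-\cK(\chi V)=(I-\cK)S$. Applying $(I-\cK)^{-1}$ gives \eqref{eq:step3}. This equation and the bounds on the derivatives of $T_j$ show that $V|_{[1/2,\infty)}\in\cS$.

By \eqref{eq:step1}--\eqref{eq:step3}, we can choose $V_{j,0},V_{j,1},\ldots\in\cS$ successively so that, for each $M$, the vector $v^*=\sum_j\sum_{m<M}N^{-m}\{V_{j,m}\}_j$ satisfies
\[
r:=v^*+TP^\perp v^*-Te_N=\mathcal O_M .
\]
Subtract \eqref{eq:vT}. Since $T\ge0$, we get $\|P^\perp(v^*-v)\|\le\|P^\perp r\|=\Ordo(N^{-M-1/2})$. Also $\|Te_k\|\le C\|Be_k\|=\Ordo(k^{-1/2})$. Hence, for $k\ge N/2$,
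\[
|v_k^*-v_k|\le\|Te_k\|\,\|P^\perp(v^*-v)\|+|r_k|=\Ordo\big(N^{-M}(kN)^{-1/2}\big),
\]
as required. \qed

\subsection{Proof of Theorems \ref{thm:A} and \ref{thm:B}}
By compactness, it suffices to prove each formula near a given point.

\emph{The exterior.} Let $z=\psi(w)\in\Omega$ and $u=B(e_N+Pv)$, so that $\|u\|=\Ordo(1)$. Differentiating \eqref{eq:Faber} and using the first series in \eqref{eq:series}, which is an identity between polynomials, we find
\[
\frac{p_n(z)}{\sqrt N\phi'(z)\phi(z)^n}=Y_N(w)-\frac{w^{-n}}{\sqrt{N(1+v_N)}}\sum_{k\ge1}\sqrt k\,u_kw^{-k-1}.
\]
The sum is $\Ordo(1/\varrho(w))$ by the Cauchy--Schwarz inequality, and $|w|^{-n}\le C(n\varrho(w))^{-b}$. Corollary \ref{cor:Y} therefore gives
\begin{equation}\label{eq:outer}
\frac{p_n}{\sqrt N\phi'\phi^n}=\widetilde Y_N(\phi)+\Ordo\big(\varepsilon_N\varrho(\phi)^{-b-1}\big)\qquad\text{in }\Omega .
\end{equation}
This proves both theorems near points of $\Omega$.

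\emph{The interior.} Let $z_0\in\cj D\setminus C(L)$, take $\cU$ from Lemma \ref{lem:g}, and put
\[
p_n^\circ=(1+v_N)^{-1/2}\Big(g_N^\circ-\sum_{k>N}v_kg_k^\circ\Big).
\]
The series converges uniformly on $\cU$ by the Cauchy--Schwarz inequality. If $\mu=\infty$, then $p_n^\circ=\Ordo(e^{-cN})$.

Let $\mu<\infty$. Replace $v$ by $\tilde v$, and $g_k^\circ$ by the main term in \eqref{eq:gcirc}. By Proposition \ref{prop:v} and the bound $\|\tilde v\|=\Ordo(N^{-1/2})$, this changes the sum by $\Ordo(N^{-\mu-1/2-\epsilon})$. By \eqref{eq:sum1},
\[
\sum_{k>N}\tilde v_k\,\omega_j^kk^{-\mu-1/2}=N^{-\mu-1/2}\Big(\omega_j^N\int_1^\infty V_j(t)t^{-\mu-1}\dd t+\Ordo(1/N)\Big).
\]
The second identity in \eqref{eq:W} now shows that $p_n^\circ$ equals the right-hand side of \eqref{eq:int} on $\cU$, with
\begin{equation}\label{eq:Cj}
C_j=\frac{d_j\,\Gamma(1+\mu)}{W_j(\mu)}\ne0 .
\end{equation}
If $z_0\in D$, then $p_n=p_n^\circ$ near $z_0$ by \eqref{eq:series}. This proves \eqref{eq:int}.

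\emph{The boundary arcs.} Let $z_0\in L\setminus C(L)$. Shrink $\cU$ so that $\phi$ is conformal near $\cj\cU$, omits the values $\omega_j$ there, and satisfies $|\phi|<1$ on $\cU\cap D$. The function
\[
\Delta_n=\frac{p_n-p_n^\circ}{\sqrt N\phi'\phi^n}-\widetilde Y_N(\phi)
\]
is analytic in $\cU$. On $\cU\cap D$ it equals $Y_N(\phi)-\widetilde Y_N(\phi)$, by \eqref{eq:series} and Lemma \ref{lem:g}. On $\cU\cap\Omega$ we have \eqref{eq:outer}, $|\phi|>1$, and $p_n^\circ/\sqrt N=\Ordo(\varepsilon_N)$. The last bound holds because $\mu\ge\delta_0$ in general and $\mu=\infty$ for $D\in\cA_1$. Hence
\[
|\Delta_n|\le C\varepsilon_N\varrho(\phi)^{-b-1}\qquad\text{on }\cU\setminus L .
\]
Use the coordinate $\zeta$ given by $\phi(z)=\phi(z_0)e^{ic\zeta}$, in which $\varrho(\phi)$ is comparable to $|\I\zeta|$. Lemma \ref{lem:glue} gives $\Delta_n=\Ordo(\varepsilon_N)$ on a fixed neighborhood of $z_0$. That is,
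\begin{equation}\label{eq:two}
p_n=\sqrt N\phi'\phi^n\big(\widetilde Y_N(\phi)+\Ordo(\varepsilon_N)\big)+p_n^\circ .
\end{equation}
This is the last assertion of Theorem \ref{thm:B}. On $\cj\Omega$ the term $p_n^\circ$ is absorbed by the error, which completes the proof of Theorem \ref{thm:B}(i). If $D\in\cA_1$, then $p_n^\circ=\Ordo(e^{-cN})$ is absorbed wherever $|\phi|>e^{-c/2}$. As $\Phi=\phi$ near $z_0$, this proves Theorem \ref{thm:A} near $z_0$.

\emph{The set $D_1$.} Let $D\in\cA_1$ and $z_0\in D_1$. We evaluate \eqref{eq:g} by residues, as in \cite{MW}. Choose $\rho\in(\rho_*,|\Phi(z_0)|)$ so that $\Phi(z_0)$ is the only zero of $h-\vfi(z_0)$ in $\rho\le|w|\le1$. For $z$ near $z_0$, the only zero of $h-\vfi(z)$ there is the simple zero $\Phi(z)$. Thus $g_k=\sqrt k\,\Phi'\Phi^{k-1}+\Ordo(\sqrt k\rho^k)$ near $z_0$, and \eqref{eq:series} gives
\[
p_n=\sqrt N\,\Phi'\Phi^n\,Y_N(\Phi)+\Ordo(\sqrt N\rho^N).
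\]
Near $z_0$ we have $\Phi'\neq0$, and $|\Phi|$ stays in a compact subset of $(\rho,1)$. Corollary \ref{cor:Y} completes the proof of Theorem \ref{thm:A}. \qed

\begin{remark}
It is suggested in \cite{MW} that the relation $p_n\sim g_N$ in $D$ might remain true when $\vfi$ is singular on $L$. By \eqref{eq:gcirc} and \eqref{eq:Cj}, the contribution of each dominant corner must instead be divided by $W_j(\mu)$. This number exceeds $1$ when $\alpha_j\ne1$, by Lemma \ref{lem:WH}. If $J=\{j\}$ and $\alpha_j\neq1$, for example, then $p_n/g_N\to1/W_j(\mu)<1$ throughout $D$.
\end{remark}

\subsection{Proof of Theorem \ref{thm:C}}
Write $\alpha=\alpha_j$ and $\beta=\beta_j$. By \eqref{eq:series}, a primitive of $\sqrt{N(1+v_N)}\,p_n$ is
\[
\Pi_N=F_N+\sum_{k\le N}\sqrt{N/k}\;v_kF_k .
\]
Let $z=z_j+a_jN^{-\beta}\zeta$ with $|\zeta|\le R$. For $k\le N$, Lemma \ref{lem:ML} and Proposition \ref{prop:v} give
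\begin{align*}
F_k(z)&=\omega_j^k\beta E_\beta\big((k/N)^\beta\zeta\big)+\Ordo(k^{-\delta}),\\
\sqrt{N/k}\;v_k&=\frac1k\Big(\sum_{j'}\omega_{j'}^{N-k}V_{j'}(k/N)+\Ordo(N^{-\delta})\Big).
\end{align*}
As $V_{j'}(t)=\Ordo(t^\delta)$, the error terms contribute $\Ordo(N^{-\delta}\log N)$ to $\Pi_N(z)$. The function $f(y)=V_{j'}(y/N)E_\beta((y/N)^\beta\zeta)/y$ satisfies $|f|+|yf'|\le Cy^{\delta-1}N^{-\delta}$ on $(0,N]$. By \eqref{eq:sum1} and \eqref{eq:W}, $\omega_j^{-N}\Pi_N(z)$ therefore equals, up to $\Ordo(N^{-\delta}\log N)$,
\begin{align*}
\beta E_\beta(\zeta)+\beta\int_0^1V_j(t)E_\beta(t^\beta\zeta)\frac{\mathrm{d}t}t
&=\beta\sum_{m\ge0}\frac{W_j(\beta m)}{\Gamma(1+\beta m)}\zeta^m\\
&=\sqrt{\tau_j}\sum_{m\ge0}\frac{\Gamma(1+\alpha m)}{(m!)^2}\Big(\frac\zeta{\alpha^\alpha\beta^\beta}\Big)^m .
\end{align*}
Replace $\zeta$ by $\alpha^\alpha\beta^\beta\zeta$ and differentiate in $\zeta$, using Cauchy's estimates for the error. Since $v_N=\Ordo(1/N)$, the theorem follows. \qed

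\subsection{Proof of Corollaries \ref{cor:zeros} and \ref{cor:Z}}
Every sequence of degrees has a subsequence along which each $\omega_j^N$ converges. Along it, \eqref{eq:int} shows that $N^{\mu+1/2}p_n/\vfi'$ converges locally uniformly in $D$ to $\sum_{j\in J}C_j'(\vfi-\xi_j)^{-2}$, where $|C_j'|=|C_j|$. The $\xi_j$ are distinct, so this is a nonzero rational function of $\vfi$ with at most $2|J|-2$ zeros in $D$. Hurwitz's theorem gives the first claim of Corollary \ref{cor:zeros}.

By \eqref{eq:ext}, closed subsets of $\Omega$ are free of zeros for large $n$. Hence every weak$^*$ limit $\nu$ of $(\nu_n)$ is a probability measure on $L$. Also $n^{-1}\log|p_n/\lambda_n|\to\log|\phi/\gamma|$ in $\Omega\setminus\{\infty\}$. So $\nu$ and $\sigma_L$ have the same logarithmic potential in $\Omega$, and hence the same moments. By Walsh's theorem, real parts of polynomials are dense among the real continuous functions on $L$. Thus $\nu=\sigma_L$, which proves Corollary \ref{cor:zeros}.

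Proposition \ref{prop:v} with $k=N$ gives $v_N=N^{-1}\sum_jc_j+\Ordo(N^{-1-\delta})$. The formula for $\lambda_n$ follows from Proposition \ref{prop:series}. Finally,
\[
\log\big(n!\,\gamma^{n(n+1)}Z_n\big)=-\sum_{k=1}^{n}\log\frac{\lambda_{k-1}^2}{k\gamma^{2k}}=-\sum_{k=1}^n\Big(\frac1k\sum_jc_j+\Ordo(k^{-1-\delta})\Big).
\]
The error terms form a convergent series with tail $\Ordo(n^{-\delta})$, which proves Corollary \ref{cor:Z}. \qed

\end{document}
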